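\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ot}{\widetilde{\mathcal O}}
\newcommand{\Oh}{\mathcal O}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{Allocating Safety Inspections in Nearly Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A principal contracts with $m$ agents, each with $n$ effort levels, and shares $B$ inspectors among them to enforce safety rules. Fallah and Jordan (2023) approximate the optimal linear contracts in time $\Oh((mn+m^3B/\eps^2)\log n)$, where the hidden factor depends on the rewards and safety costs. We give a randomized algorithm with running time $\Ot(mn+m/\eps^2)$, independent of the budget and of the numerical data. Its total error is at most $\eps$ times the largest gain that the spare budget can bring from a \emph{single} agent. This can be $m$ times smaller than the error of a relative approximation. The main step shows that the options of each agent can be cut down to $\Ot(1/\eps)$ without the losses accumulating across agents. Using recent algorithms for 3SUM, we then reduce the running time to $\Ot(mn+m/\eps^{1.965})$, with a polylogarithmic dependence on the data. Lastly, we embed multiple-choice knapsack in the model. It follows that the exact problem is NP-hard, and that so is deciding whether the optimal utility is positive.
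\end{abstract}

\section{Introduction}
A regulator or a large buyer often deals with thousands of firms and can audit only a few. Each firm can save money by skipping a precaution, such as testing a product or securing its records. A firm that is seldom audited must be paid more to comply, so the audit budget ties together contracts that would otherwise be unrelated.

\citet{FJ} model this situation with one principal, $m$ agents with $n$ effort levels each, and $B$ inspectors. Their main algorithmic result for many agents, Theorem~3 of their paper, is a dynamic program over a grid of inspection probabilities, with running time $\Oh((mn+m^3B/\eps^2)\log n)$. That bound treats the rewards and costs as constants. Let $L$ be the largest ratio between the square of an agent's top reward and its safety cost. To reach absolute error $E$, their proof uses a grid of step $E/(mL)$ and takes time
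\[
\Oh\big((mn+m^3B\,(L/E)^2)\log n\big).
\]
The grid has to be this fine because the rounding losses of the $m$ agents add up.

Our first result avoids this accumulation. Let $G\le L$ be the most that the principal can gain by spending all of the spare budget on one agent. We reach absolute error $E$ in time
\[
\Ot\big(mn+m\,(G/E)^2\big)
\]
(Theorem~\ref{thm:main}). The dependence on the number of agents drops from cubic to nearly linear, and $B$ and $L$ disappear. For error $\eps G$ with $\eps$ fixed, this is the time needed to read the input, up to logarithmic factors. The same algorithm approximates multiple-choice knapsack to within $\eps$ times the largest profit of one item.

The proof rests on an exchange argument. Suppose that, in a nearly optimal solution, many agents pass over many options that are cheaper at the shadow price of inspection. These options can be combined into a finely spaced ladder of total profits, and the ladder would give a better solution unless the choices of these agents were almost free. As a result, an option needs less precision when its agent has more cheaper alternatives. The precisions form a harmonic series, and $\Ot(1/\eps)$ options per agent suffice.

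Next, we show that the dependence on $1/\eps$ can be made subquadratic as well (Theorem~\ref{thm:fast}). Finally, we identify limits to further improvement (Theorem~\ref{thm:hard}). Unless $\mathrm P=\mathrm{NP}$, the dependence on $1/\eps$ cannot be polylogarithmic, and no polynomial-time algorithm can guarantee a positive fraction of the optimal utility whenever that utility is positive.

\subsection{Related Work}
The model and the description of a single agent's contracts are due to \citet{FJ}, who build on the upper-envelope view of \citet{DRT}. Other computational models of contracts with inspections appear in \citet{ELR} and \citet{Saig}; they concern one agent. We know of no earlier improvement of the multi-agent theorem of \citet{FJ}.

As Fallah and Jordan observe, their problem is a continuous relative of multiple-choice knapsack. With $N$ items in $m$ classes, that problem has the approximation scheme of \citet{Lawler}, and the merging method of \citet{Chan} gives time $\Ot(N+m/\eps^2)$; see \citet{BFN} for the minimization version. For 0--1 knapsack, \citet{CLMZ} and \citet{Mao} obtain $\Ot(N+1/\eps^2)$, and \citet{CLMZ26} bring the exponent below two. All of these schemes bound the \emph{relative} error. To give error $\eps G$ they must be run at accuracy $\eps/m$, so that $m/\eps^2$ becomes $m^3/\eps^2$ and $1/\eps^2$ becomes $m^2/\eps^2$.

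Several of our tools are known. Lagrangian relaxation with one constraint loses at most one agent's contribution \citep{AE}. Random ordering keeps knapsack tables narrow \citep{BC,HX}. The closest use of this idea is by \citet{Vaughn}, who merges classes along a random tree to solve multiple-choice knapsack with integer weights of range $w$ in time $\Ot(N+w^2\min\{m,w\})$; our merging step follows that design. Exchange arguments in which many distinct cheap items limit the use of costly ones underlie \citet{CLMZ}, \citet{Bringmann} and \citet{Jin}. Those arguments work with integer or rounded data. The new ingredients here are Lemmas~\ref{lem:exchange} and~\ref{lem:summary}, which handle real data without paying a rounding error per agent.

Our subquadratic bound relies on the refutation of the 3SUM hypothesis by \citet{AV}, in the form given by \citet{CIMY}. It also uses the standard replacement of inequalities by equalities of binary prefixes \citep{VW}.

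\section{The Model}
We use the model of \citet{FJ} and omit the superscript $\ell\in[m]$ when discussing one agent. Effort $i\in[n]$ costs the agent $c_i$ and gives the principal expected reward $R_i$. Acting safely costs the agent a further $\kappa_S\ge0$. An unsafe action causes an accident with probability $\alpha\in(0,1]$. An accident has value $-\infty$ for the principal, who must therefore induce safe actions.

A linear contract $(\gamma,\beta)\in[0,1]^2$ pays a share $\gamma$ of the reward and inspects with probability $\beta$. An inspection costs the principal $\kappa_I\ge0$. An unsafe agent is paid only if there is neither an inspection nor an accident.

\subsection{Implementable Actions}
Let $u(\gamma):=\max_i(\gamma R_i-c_i)$. The contract $(\gamma,\beta)$ \emph{implements} the safe action with effort $i$ if
\begin{equation}\label{eq:IC}
\gamma R_i-c_i=u(\gamma),\qquad u(\gamma)\ge\kappa_S,\qquad
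u(\gamma)-\kappa_S\ge u\big((1-\alpha)(1-\beta)\gamma\big).
\end{equation}
These conditions rule out a change of effort, refusal of the contract, and unsafe actions. The principal's utility is then $(1-\gamma)R_i-\beta\kappa_I$. Let $\mathcal F$ be the compact set of pairs $(\beta,\text{utility})$ that arise in this way. Let $\beta_{\min}$ be the least $\beta$ in $\mathcal F$, and let $U(\bar\beta)$ be the largest utility in $\mathcal F$ with $\beta\le\bar\beta$.

\subsection{The Principal's Problem}
The principal wants contracts that attain
\begin{equation}\label{eq:problem}
\OPT:=\max\Big\{\sum_{\ell}U^\ell(\bar\beta^\ell)\ :\ \bar\beta^\ell\ge\beta^\ell_{\min},\ \sum_\ell\bar\beta^\ell\le B\Big\},
\end{equation}
where $B$ is a positive integer, without loss of generality at most $m$. We keep the assumptions of \citet{FJ} and add none.

\begin{assumption}\label{as}
Each agent has $0\le c_1<\dots<c_n$, $0\le R_1<\dots<R_n$ and $\max_i(R_i-c_i)>\kappa_S$. The spare budget $\tilde B:=B-\sum_\ell\beta^\ell_{\min}$ is nonnegative.
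\end{assumption}

Define
\[
U_0:=\sum_\ell U^\ell(\beta^\ell_{\min}),\qquad
G:=\max_\ell\big[U^\ell(\beta^\ell_{\min}+\tilde B)-U^\ell(\beta^\ell_{\min})\big],\qquad
L:=\max_\ell\frac{(R^\ell_n)^2}{\kappa^\ell_S}.
\]
Then $G\le\OPT-U_0\le mG$. Also $G\le\max_\ell R_n^\ell\le L$, because $U+\kappa_I\beta_{\min}$ takes values in $[0,R_n]$ and $\kappa_S<R_n$.

Running times count arithmetic operations, comparisons and square roots, which the single-agent algorithm of \citet{FJ} also needs. Logarithms are to base two, and $\Ot$ hides powers of $\log(mn/\eps)$.

\section{The Single-Agent Setting}
We first put the undominated contracts of one agent in a convenient form. A \emph{piece} is either a point of the plane or an arc
\[
\gamma\mapsto(a_1+a_2/\gamma,\ a_3+a_4\gamma+a_5/\gamma),
\]
with $\gamma$ decreasing through a compact interval of positive numbers. A \emph{chain} is a list of pieces along which both coordinates are nondecreasing. On one piece, we can optimize an affine function of the coordinates, or find where it crosses a given value, by solving a quadratic equation.

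\begin{proposition}\label{prop:chain}
Suppose Assumption~\ref{as} holds.
\begin{enumerate}
\item In time $\Oh(n\log n)$ one can compute a chain in $\mathcal F$ with $\Oh(n)$ pieces, together with its contracts. The chain starts at $(\beta_{\min},U(\beta_{\min}))$, and for each point of $\mathcal F$ it has a point with no more inspection and no less utility.
\item If $\kappa_S>0$, then $U$ is Lipschitz on $[\beta_{\min},\infty)$ with constant $R_n^2/\kappa_S$.
\end{enumerate}
\end{proposition}
This is essentially contained in \citet{FJ}. We prove it in the appendix, which holds all proofs left out of the text.

\section{The Multi-Agent Setting}
We can now state the main result.

\begin{theorem}\label{thm:main}
Suppose Assumption~\ref{as} holds, and let $0<\eps\le1/2$. There is a randomized algorithm with running time $\Ot(mn+m/\eps^2)$ that always returns contracts implementing safe actions within the budget. With probability at least $1-(\eps/m)^2$, their total utility is at least $\OPT-\eps G$. A deterministic version has the same error and runs in time $\Ot(mn+m^2/\eps^2)$.
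\end{theorem}

In particular, the contracts secure a $1-\eps$ fraction of the gain $\OPT-U_0$. If $U_0\ge0$, they also secure a $1-\eps$ fraction of $\OPT$. Inspectors can then be assigned by the $\Oh(m)$-time procedure of \citet{FJ}.

We derive Theorem~\ref{thm:main} from a statement about chains. Let $C^1,\dots,C^m$ be chains in $[0,1]^2$ that start at the origin. The coordinates of a point $z$ are its \emph{weight} $w(z)$ and \emph{profit} $p(z)$. A \emph{selection} $x$ picks one point $x_\ell$ from each chain, and its weight and profit are the sums over these points. It is \emph{feasible} if $w(x)\le1$. Let $P^*$ be the largest feasible profit. A selection is \emph{good} if it is feasible and $p(x)\ge P^*-\eps$.

\begin{theorem}\label{thm:alloc}
Let $0<\eps\le1/2$, and suppose each chain has $\Oh(n)$ pieces. In time $\Ot(mn+m/\eps^2)$ one can find a feasible selection that is good with probability at least $1-(\eps/m)^2$. A good selection can be found deterministically in time $\Ot(mn+m^2/\eps^2)$.
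\end{theorem}

When every piece is a point, this is the result on multiple-choice knapsack mentioned in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute the chains of Proposition~\ref{prop:chain} and cut the chain of agent $\ell$ off at $\beta^\ell_{\min}+\tilde B$. If $G=0$, the starting points are optimal. Otherwise $\tilde B>0$. Move each starting point to the origin, divide the coordinates by $\tilde B$ and $G$, and apply Theorem~\ref{thm:alloc}.
\end{proof}

The next three subsections prove Theorem~\ref{thm:alloc}. By adding chains that consist only of the origin, we assume $m=2^H$ with $H\ge1$. A parameter $\delta\in(0,\eps]$ will be fixed at the end.

\subsection{A Reference Selection}
Given a price $\lambda>0$ and a selection $x^\circ$, define the \emph{reduced cost} and the \emph{deviation} of $z\in C^\ell$ by
\[
r(z):=\max_{z'\in C^\ell}\big[p(z')-\lambda w(z')\big]-\big[p(z)-\lambda w(z)\big]\ge0,
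\qquad d(z):=p(z)-p(x^\circ_\ell).
\]
A \emph{group} is a set of agents, and an \emph{option} of a group picks one point for each member. We extend $w,p,r,d$ to options by summation. We write $x_v$ for the restriction of $x$ to a group $v$, and $x_V$ for its restriction to the union of a set $V$ of groups. Any two options $z,z'$ of the same group satisfy
\begin{equation}\label{eq:id}
\lambda\,[w(z)-w(z')]=[d(z)-d(z')]+[r(z)-r(z')].
\end{equation}

\begin{lemma}\label{lem:ref}
In time $\Oh(mn\log(m/\delta))$ one can find either an optimal selection, or a price $\lambda\in(0,m]$ and a feasible $x^\circ$ such that $r(x^\circ)\le\delta$ and $d(x)+r(x)\le2$ for every feasible $x$.
\end{lemma}

Fix such $\lambda$ and $x^\circ$. Every option has $r\le m(1+m)\le2m^2$, and every good selection satisfies
\begin{equation}\label{eq:good}
-\eps\le d(x)\le2,\qquad r(x)\le3 .
\end{equation}

\subsection{Summarizing the Options of a Group}
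Fix a partition of the agents into groups and a number $\Lambda\ge3$, and put $J:=\Lambda/\delta$. Each group $v$ has a \emph{table} $S_v$, which is a chain or a finite set of options, with $|d|\le\Lambda$ throughout.

For a sign $s\in\{+1,-1\}$ and an integer $0\le k\le J$, the \emph{bucket} $(s,k)$ of a table consists of its options with $k\delta\le s\,d\le(k+1)\delta$. For each sign we collect the buckets into \emph{bands}: one band for $k=0$, and one for each range $2^a\le k<2^{a+1}$ with $a\ge0$. There are $\Oh(\log J)$ bands. Within each band of each table, we order the nonempty buckets by their least reduced cost, cheapest first. The position of a bucket in this order is its \emph{rank}, which is at most $J$.

The next lemma says that, apart from a few exceptions, the groups that use buckets of high rank have a small total reduced cost. Neither bound depends on the number of groups.

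\begin{lemma}\label{lem:exchange}
Let $x$ be good, with $x_v\in S_v$ for all $v$. Fix a band and a power of two $t$ with $1\le t\le J$. Let $V$ be a set of groups $v$ for which $x_v$ lies in a bucket of this band with rank at least $t$. Then there is $X\subseteq V$ with
\[
|X|\le\frac{10J\log J}{t}\qquad\text{and}\qquad r(x_{V\setminus X})\le\frac{4\Lambda}{t}+2\eps .
\]
\end{lemma}

\begin{proof}
If $t\le2$, take $X=\emptyset$ and use \eqref{eq:good}. Let $t\ge4$ and put
\[
q:=(\log t-1)\lceil4J/t\rceil\le 5(J/t)\log J .
\]
If $|V|<2q$, take $X=V$. Otherwise let $X$ be any $q$ groups of $V$. The band has more than one bucket, so its options satisfy $2^a\delta\le s\,d\le2^{a+1}\delta$ for some $s$ and $a$.

\emph{Step 1: building a ladder.} Each $v\in X$ has $t$ options with reduced cost at most $r(x_v)$, one from each of the buckets of ranks $1,\dots,t$. Consider one of the $\log t-1$ lengths
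\[
\xi\in\{4\Lambda/t,\ 8\Lambda/t,\ \dots,\ \Lambda\}.
\]
Cut $[0,\Lambda]$ into $\Lambda/\xi$ intervals of length $\xi$. One of them contains the values $|d|$ of some $\nu\ge t\xi/\Lambda\ge4$ of these options. As they come from different buckets, the two extreme values differ by at least $(\nu-2)\delta\ge\nu\delta/2$. Thus $v$ has a pair of these options whose deviations differ by an amount in $[\,t\xi/(2J),\,\xi\,]$.

Assign $\lceil4J/t\rceil$ groups of $X$ to each length $\xi$, and fix such a pair for each group. The differences for length $\xi$ are each at most $\xi$, and their sum is at least $2\xi$. Choosing one member of every pair gives a total deviation, which we call a \emph{rung}.

Consecutive rungs are at most $4\Lambda/t$ apart. To see this, add the pairs one at a time, in increasing order of $\xi$. A bound of $4\Lambda/t$ on the gaps is preserved whenever the new difference is at most $4\Lambda/t$ plus the sum of the earlier differences. This is clear for the smallest length. For a larger length $\xi$, the differences of length $\xi/2$ already sum to at least $\xi$.

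The lowest and highest rungs $A$ and $A'$ satisfy $A'-A\ge2\Lambda$. Every rung has sign $s$, and its absolute value is at most
\begin{equation}\label{eq:rung}
q\,2^{a+1}\delta\le|V|\,2^a\delta\le|d(x_V)|.
\end{equation}

\emph{Step 2: moving the ladder to the target.} Put $\tau:=d(x)+\eps$, which lies in $[0,\Lambda]$ by \eqref{eq:good}. Let $O$ be the set of groups with $s\,d(x_v)<0$; it is disjoint from $V$. For $K\subseteq O$, let
\[
I_K:=[\,d(x_K)+A,\ d(x_K)+A'\,).
\]
We claim that some $I_K$ contains $\tau$.
\begin{itemize}
\item If $s=+1$, the right endpoint of $I_\emptyset$ is at least $2\Lambda>\tau$. By \eqref{eq:rung}, the left endpoint of $I_O$ is at most $d(x_O)+d(x_V)\le d(x)\le\tau$.
\item If $s=-1$, the left endpoint of $I_\emptyset$ is at most $0\le\tau$. By \eqref{eq:rung}, the left endpoint of $I_O$ is at least $d(x_O)+d(x_V)\ge d(x)$, so its right endpoint exceeds $\tau$.
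\end{itemize}
Grow $K$ from $\emptyset$ to $O$, one group at a time. The intervals have length at least $2\Lambda$ and move by at most $\Lambda$ in each step. Their union is therefore an interval, and in both cases it contains $\tau$. This proves the claim.

\emph{Step 3: the exchange.} Fix $K$ with $\tau\in I_K$. Let the selection $y$ agree with $x$ on $K$ and with $x^\circ$ outside $K\cup X$. On $X$, let it use the lowest rung that makes $d(y)>\tau$. Then
\[
\eps<d(y)-d(x)\le\eps+4\Lambda/t,
\]
\[
r(y)\le r(x_K)+r(x_X)+r(x^\circ)\le r(x)-r(x_{V\setminus X})+\delta .
\]
The selection $y$ need not lie in the tables, but it is a selection from the original chains. Since $p(y)>p(x)+\eps\ge P^*$, it is infeasible, and so $w(y)>w(x)$. By \eqref{eq:id},
\[
0<\eps+4\Lambda/t+\delta-r(x_{V\setminus X}).
\]
As $\delta\le\eps$, the lemma follows.
\end{proof}

We now define the \emph{summary} of a table. For a bucket of rank $j$, put
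\[
\eta:=\frac{\delta}{\eps}\cdot\frac jJ\le1,
\]
and keep the following options of the bucket.
\begin{enumerate}
\item[(a)] Cut the bucket's interval of deviations into $\lceil1/\eta\rceil$ equal closed \emph{slices}. Keep a lightest option from each nonempty slice.
\item[(b)] Consider the \emph{thresholds} $\rho=(\delta/m)(1+\eta)^i$ for $i=0,1,\dots$, up to the first that exceeds $2m^2$. For each threshold, keep a lightest and a heaviest option with $r\le\rho$, if there are any.
\end{enumerate}
Rule (a) serves the exceptional groups of Lemma~\ref{lem:exchange}, and rule (b) serves the others. The algorithm does not need to know which are which.

\begin{lemma}\label{lem:summary}
The summaries have the following properties.
\begin{enumerate}
\item Each summary has at most $Z=\Oh\big((\eps/\delta)J\log^2J\log(m/\delta)\big)$ options. For a table with $k$ pieces or options, it can be computed in time $\Oh((k+Z)\log(k+Z))$.
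\item Let $x$ be good, with $x_v\in S_v$ for all $v$. Then there is a feasible $x'$ such that each $x'_v$ is in the summary of $S_v$, $|d(x'_v)-d(x_v)|\le\delta$ for all $v$, and
\[
p(x')\ge p(x)-\Oh(\delta\log^3J).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
A bucket has $\Oh(\eta^{-1}\log(m/\delta))$ slices and thresholds. Summing $1/j$ over the ranks, and then summing over the bands, gives $Z$.

To compute the summary of a finite table, distribute the options among the buckets, rank the buckets, and sort each one by weight. A chain is already sorted by both weight and deviation, and we only cut it at the boundaries of buckets and slices. Rule (a) is then immediate. For rule (b), the first option of a bucket with $r\le\rho$ only moves forward as $\rho$ decreases, and the last only moves backward. Two scans of the bucket therefore handle all thresholds.

For the second part, choose for each $v$ one bucket containing $x_v$. Classify the groups by the band of this bucket and by the power of two $t$ for which its rank lies in $[t,2t)$. There are $\Oh(\log^2J)$ classes. Consider one class $V$. Its buckets have $\eta\le\bar\eta:=2\delta t/(\eps J)$. Let $X\subseteq V$ be given by Lemma~\ref{lem:exchange}.

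For $v\in X$, replace $x_v$ by the option kept from its slice. The weight does not increase, and the profit falls by at most $\bar\eta\delta$.

For $v\in V\setminus X$, let $\rho$ be the least threshold with $\rho\ge r(x_v)$, so that $\rho\le(1+\bar\eta)r(x_v)+\delta/m$. The weight of $x_v$ lies between the weights of the two options kept for $\rho$. Replace $x_v$ by a convex combination of these two that has weight $w(x_v)$. Its reduced cost is at most $\rho$. By \eqref{eq:id}, the profit falls by at most $\bar\eta\,r(x_v)+\delta/m$.

The terms $\delta/m$ sum to at most $\delta$ over all groups. The remaining loss in the class is at most
\[
\bar\eta\Big(\delta\,\frac{10J\log J}t+\frac{4\Lambda}t+2\eps\Big)
=\frac{20\delta^2\log J}{\eps}+\frac{8\delta^2}{\eps}+\frac{4\delta t}J=\Oh(\delta\log J).
\]
Summing over the classes, we have a feasible fractional solution that loses $\Oh(\delta\log^3J)$.

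Now maximize the profit over the coefficients of the convex combinations, subject to total weight at most one. This linear program has one constraint besides the bounds $[0,1]$ on its variables. It therefore has an optimal vertex with at most one fractional coefficient. Give that group the lighter of its two options. The result $x'$ is feasible, and this step loses at most $\delta$, since the two options share a bucket. Finally, each $x'_v$ lies in the bucket chosen for $x_v$.
\end{proof}

\subsection{Merging the Groups}
Let $Q:=\log(m/\eps)\ge H+1$. For a large absolute constant $C$, set
\[
\delta:=\frac{\eps}{CQ^4},\qquad \Lambda_h:=5Q^2\,2^{h/2}\quad(0\le h\le H).
\]
The algorithm is as follows.
\begin{enumerate}
\item Apply Lemma~\ref{lem:ref}, and stop if it finds an optimal selection.
\item At level $0$, each agent is a group whose table is its chain. Summarize the tables with $\Lambda=\Lambda_0$.
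\item For $h=1,\dots,H$, pair the groups of level $h-1$ by a fresh uniformly random perfect matching. The table of a new group consists of all combinations of one option from each of the two summaries that satisfy $|d|\le\Lambda_h$. Summarize these tables with $\Lambda=\Lambda_h$.
\item Return the most profitable feasible selection among $x^\circ$ and the last summary.
\end{enumerate}
Each stored option keeps its values $w,d,r$ and pointers to the two options that formed it.

\begin{proof}[Proof of Theorem~\ref{thm:alloc}]
Steps 1 and 2 take time $\Ot(mn+m/\eps)$. A summary at level $h$ has $\Ot(2^{h/2}/\eps)$ options. So each of the $m/2^h$ merges at level $h$ takes time $\Ot(2^h/\eps^2)$, and the level takes time $\Ot(m/\eps^2)$. This gives the running time.

At every level $\log J=\Oh(Q+\log C)$. We can thus choose $C$ so that the loss in Lemma~\ref{lem:summary} is at most $\eps/Q$. Let $x^{-1}$ be an optimal selection; it lies in the tables of level $0$. Whenever $x^{h-1}$ lies in the tables of level $h$, let $x^h$ be the selection that Lemma~\ref{lem:summary} produces from it, with all choices made by a fixed rule. By induction, $x^h$ is feasible and $p(x^h)\ge P^*-(h+1)\eps/Q$, so it is good. It remains to show that this sequence is likely to reach level $H$. For that, we need $|d(x^{h-1}_v)|\le\Lambda_h$ for each group $v$ of each level $h\ge1$.

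For a group $v'$ of level $j$, define
\[
e_0(v'):=d(x^0_{v'}),\qquad e_j(v'):=d(x^j_{v'})-d(x^{j-1}_{v'})\quad(j\ge1),
\]
and let $e_j:=0$ if $x^j$ is undefined. We have $|e_j(v')|\le1$. We also have $|\sum_{v'}e_j(v')|\le2$: for $j=0$ this is \eqref{eq:good}, and for $j\ge1$ it holds because the profits of two good selections differ by at most $\eps$. Whenever $x^{h-1}$ is defined,
\begin{equation}\label{eq:tel}
d(x^{h-1}_v)=\sum_{j=0}^{h-1}\ \sum_{v'\subseteq v\text{ of level }j}e_j(v').
\end{equation}

Fix $j<h$ and condition on the first $j$ matchings, which determine $e_j$. Number the groups of level $h$ in random order. By symmetry, each of them is a uniformly random set of $2^{h-j}$ groups of level $j$. The inner sum in \eqref{eq:tel} therefore has mean at most $2$ in absolute value.

The inequality of \citet{Hoeffding} states that a sum of $k$ samples, drawn without replacement from a population in $[-1,1]$, deviates from its mean by more than $\theta$ with probability at most $2\exp(-\theta^2/(2k))$. For $\theta=3\cdot2^{h/2}\sqrt Q$, this is at most $2e^{-4.5Q}\le2(\eps/m)^6$. There are at most $m^2$ pairs $(v,j)$. So, with probability at least $1-(\eps/m)^2$, no inner sum deviates by more than this amount. In that event \eqref{eq:tel} gives
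\[
|d(x^{h-1}_v)|\le Q\big(2+3\cdot2^{h/2}\sqrt Q\big)\le\Lambda_h
\]
at each level in turn. The last summary then contains the good selection $x^H$.

For the deterministic version, use arbitrary matchings and $\Lambda_h=3\cdot2^h$. Every option of a group of $2^h$ agents has $|d|\le2^h$, so no combination is discarded. Level $h$ takes time $\Ot(m2^h/\eps^2)$.
\end{proof}

\subsection{Subquadratic Dependence on the Accuracy}
A merge lists quadratically many combinations and keeps few of them. The listing can be avoided. In \emph{all-numbers 3SUM}, we are given three sets of at most $k$ integers of magnitude $k^{\Oh(1)}$. For each element of the third set, we must decide whether it is the sum of an element of the first and an element of the second. \citet[Corollary~2.4]{CIMY} solve this problem in randomized time $\Oh(k^{1.965})$.

\begin{theorem}\label{thm:fast}
Suppose Assumption~\ref{as} holds and all safety costs are positive. Suppose all-numbers 3SUM can be solved with bounded error in time $\Ot(k^\sigma)$, where $1\le\sigma\le2$. Then the randomized guarantee of Theorem~\ref{thm:main} can be achieved in time
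\[
\Ot(mn+m/\eps^{\sigma})\cdot\log^{\Oh(1)}(2L/G).
\]
In particular, this holds with $\sigma=1.965$.
\end{theorem}
Here $G>0$, as the case $G=0$ is trivial.

\subsection{Limits to Further Improvement}
The problem \eqref{eq:problem} contains multiple-choice knapsack as a special case. This has three consequences.

\begin{theorem}\label{thm:hard}
The following hold for instances that satisfy Assumption~\ref{as}.
\begin{enumerate}
\item Problem \eqref{eq:problem} is NP-hard, even with $B=1$, free inspections, and at most four effort levels per agent. Unless $\mathrm P=\mathrm{NP}$, error $\eps G$ cannot be achieved in time polynomial in the input length and $\log(1/\eps)$.
\item Deciding whether $\OPT>0$ is NP-hard, even with $B=2$.
\item Suppose error $\eps G$ can be achieved for three agents in time $\Ot((n+1/\eps)^\sigma)$, where $\sigma\ge1$. Then, given integer arrays $a,a',a''$ with indices $0,\dots,k$ and entries of magnitude $k^{\Oh(1)}$, one can decide in time $\Ot(k^\sigma)$ whether $a_i+a'_j<a''_{i+j}$ for some $i,j$.
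\end{enumerate}
\end{theorem}

The second part explains why we measure the error against $G$. An algorithm that guaranteed a positive fraction of every positive optimum would decide the sign of $\OPT$. The third part, together with Theorem~\ref{thm:fast}, places the best exponent of $1/\eps$ between the exponent for checking a bound on a $(\min,+)$-convolution and the exponent of all-numbers 3SUM.

\section{Conclusion}
We have shown that a shared inspection budget can be allocated in nearly linear time, with a total loss that is any fixed fraction of the stake in one agent. The running time does not depend on the size of the budget or on the numerical data, and exact optimization is NP-hard.

Two questions remain open. We do not know whether the number of agents and the accuracy can be separated, so that error $\eps G$ takes time $\Ot(mn+1/\eps^2)$. We also do not know whether a deterministic algorithm can be nearly linear in $m$.

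\begin{thebibliography}{99}
\bibitem[Alman and Vassilevska Williams(2026)]{AV} J.~Alman and V.~Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.
\bibitem[Aubin and Ekeland(1976)]{AE} J.-P. Aubin and I.~Ekeland. Estimates of the duality gap in nonconvex optimization. \emph{Mathematics of Operations Research}, 1(3):225--245, 1976.
\bibitem[Bringmann(2024)]{Bringmann} K.~Bringmann. Knapsack with small items in near-quadratic time. In \emph{STOC}, 2024.
\bibitem[Bringmann and Cassis(2023)]{BC} K.~Bringmann and A.~Cassis. Faster 0-1-knapsack via near-convex min-plus-convolution. In \emph{ESA}, 2023.
\bibitem[Bringmann et~al.(2026)]{BFN} K.~Bringmann, N.~Fischer, and V.~Nakos. Robustifying sparse matrix multiplication. arXiv:2607.01427, 2026.
\bibitem[Chan(2018)]{Chan} T.~M. Chan. Approximation schemes for 0-1 knapsack. In \emph{SOSA}, 2018.
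\bibitem[Chan et~al.(2026)]{CIMY} T.~M. Chan, R.~Itakura, Z.~Ma, and Y.~Yu. 3SUM made simpler (without matrix multiplication), $k$-SUM hypothesis refuted for odd $k$, and real 3SUM/APSP derandomized. arXiv:2610.42012, 2026.
\bibitem[Chen et~al.(2024)]{CLMZ} L.~Chen, J.~Lian, Y.~Mao, and G.~Zhang. A nearly quadratic-time FPTAS for knapsack. In \emph{STOC}, 2024.
\bibitem[Chen et~al.(2026)]{CLMZ26} L.~Chen, J.~Lian, Y.~Mao, and G.~Zhang. From convolution to knapsack approximation. arXiv:2611.22809, 2026.
\bibitem[Cygan et~al.(2019)]{CMWW} M.~Cygan, M.~Mucha, K.~W\c{e}grzycki, and M.~W{\l}odarczyk. On problems equivalent to $(\min,+)$-convolution. \emph{ACM Transactions on Algorithms}, 15(1), 2019.
\bibitem[D\"utting et~al.(2019)]{DRT} P.~D\"utting, T.~Roughgarden, and I.~Talgam-Cohen. Simple versus optimal contracts. In \emph{EC}, 2019.
\bibitem[Ezra et~al.(2024)]{ELR} T.~Ezra, S.~Leonardi, and M.~Russo. Contract design beyond hidden-actions. arXiv:2402.16553, 2024.
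\bibitem[Fallah and Jordan(2023)]{FJ} A.~Fallah and M.~I. Jordan. Contract design with safety inspections. arXiv:2311.02537, 2023.
\bibitem[He and Xu(2024)]{HX} Q.~He and Z.~Xu. Simple and faster algorithms for knapsack. In \emph{SOSA}, 2024.
\bibitem[Hoeffding(1963)]{Hoeffding} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association}, 58(301):13--30, 1963.
\bibitem[Jin(2024)]{Jin} C.~Jin. 0-1 knapsack in nearly quadratic time. In \emph{STOC}, 2024.
\bibitem[Lawler(1979)]{Lawler} E.~L. Lawler. Fast approximation algorithms for knapsack problems. \emph{Mathematics of Operations Research}, 4(4):339--356, 1979.
\bibitem[Mao(2024)]{Mao} X.~Mao. $(1-\eps)$-approximation of knapsack in nearly quadratic time. In \emph{STOC}, 2024.
\bibitem[Saig et~al.(2026)]{Saig} E.~Saig, T.~Garbuz, A.~D. Procaccia, I.~Talgam-Cohen, and J.~Tucker-Foltz. Adaptive contracts for cost-effective AI delegation. arXiv:2603.17212, 2026.
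\bibitem[Vassilevska Williams and Williams(2013)]{VW} V.~Vassilevska Williams and R.~Williams. Finding, minimizing, and counting weighted subgraphs. \emph{SIAM Journal on Computing}, 42(3):831--854, 2013.
\bibitem[Vaughn(2026)]{Vaughn} T.~Vaughn. Simpler algorithms for knapsack, subset sum, and min-plus convolution. arXiv:2609.37449, 2026.
\end{thebibliography}

\appendix
\section{Deferred Proofs}

\subsection{Proof of Proposition~\ref{prop:chain}}
The envelope $u$ can be computed in time $\Oh(n\log n)$. The shares with $u(\gamma)\ge\kappa_S$ form an interval $[\gamma_1,1]$. For such a share, let $\beta(\gamma)$ be the least $\beta\in[0,1]$ that satisfies the last condition of \eqref{eq:IC}. It exists because $u(0)\le0$. If $\kappa_S=0$ or $\alpha=1$, then $\beta(\cdot)=0$ and $U$ is constant. The chain is then one point, found by checking $\gamma_1$ and the breakpoints of $u$ in $[\gamma_1,1]$.

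Otherwise $\gamma_1>0$, and
\[
\beta(\gamma)=\max\Big\{0,\ 1-\frac{g(\gamma)}{(1-\alpha)\gamma}\Big\},\qquad
g(\gamma):=\min_{j:R_j>0}\frac{u(\gamma)-\kappa_S+c_j}{R_j}.
\]
The function $g$ is a composition of two nondecreasing piecewise linear functions, each with at most $n$ pieces. So in time $\Oh(n\log n)$ we can split $[\gamma_1,1]$ into $\Oh(n)$ closed intervals with the following property. On each one, a fixed $i$ attains $u$, a fixed $j$ attains $g$, and either $\beta(\cdot)=0$ or
\begin{equation}\label{eq:arc}
\beta(\gamma)=1-\frac{R_i}{(1-\alpha)R_j}+\frac{c_i-c_j+\kappa_S}{(1-\alpha)R_j\,\gamma}.
\end{equation}
By the definition of $g$, effort $j$ attains $u(g(\gamma))=u(\gamma)-\kappa_S$. Hence $g(\gamma)<\gamma$, and so $j\le i$. The derivative of \eqref{eq:arc} is thus at most $-\kappa_S/R_n$, and $\beta(\cdot)$ is continuous and nonincreasing.

If several efforts tie at $\gamma<1$, the principal prefers the one used on the interval to the right. At $\gamma=1$ ties do not affect the utility. So every point of $\mathcal F$ is weakly dominated by a point $(\beta(\gamma),(1-\gamma)R_i-\kappa_I\beta(\gamma))$ from one of these intervals.

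Start the chain with the best point that has $\beta=\beta(1)=\beta_{\min}$. Then scan the intervals of type \eqref{eq:arc} in order of decreasing $\gamma$. On each of them the utility is concave in $\gamma$. If it reaches the best value seen before this interval, keep the arc from the first point where it is at least that value to its maximizer. Every discarded point is dominated by a kept one. This proves part~1.

For part~2, let $\beta_{\min}\le\bar\beta<\bar\beta'$, and let $(\gamma,\beta(\gamma))$ attain $U(\bar\beta')$. We may assume $\beta(\gamma)>\bar\beta$. Raise $\gamma$ until $\beta(\gamma)$ first equals $\bar\beta$. The increase is at most $(\bar\beta'-\bar\beta)R_n/\kappa_S$. The induced reward does not fall and the inspection cost does not rise, so the utility falls by at most $R_n$ times this increase. \qed

\subsection{Proof of Lemma~\ref{lem:ref}}
Let $\phi_\ell(\lambda):=\max_{z\in C^\ell}[p(z)-\lambda w(z)]$. This function is nonnegative and nonincreasing. A selection $x(\lambda)$ of maximizers can be found in time $\Oh(mn)$. If $x(0)$ is feasible, it is optimal. The selection $x(m)$ is feasible, since each of its points has $mw\le p\le1$. Bisection on $[0,m]$ therefore finds $\lambda'<\lambda$ with $\lambda-\lambda'\le\delta/m$, $x(\lambda')$ infeasible and $x(\lambda)$ feasible.

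Define $r$ with the price $\lambda$. The points of $x(\lambda)$ have $r=0$. A point $z\in C^\ell$ of $x(\lambda')$ has
\[
r(z)=\phi_\ell(\lambda)-\phi_\ell(\lambda')+(\lambda-\lambda')w(z)\le\delta/m .
\]
Switch the agents from $x(\lambda)$ to $x(\lambda')$ one at a time. At some step a feasible selection $x^\circ$ turns into an infeasible selection $x^+$. Both have $r\le\delta$, and $d(x^+)\le1$. Any feasible $x$ has $w(x)<w(x^+)$. So \eqref{eq:id} gives $d(x)+r(x)\le d(x^+)+r(x^+)\le2$. \qed

\subsection{Proof of Theorem~\ref{thm:fast}}
We work with the normalized chains and obtain error $4\eps$. Running the procedure with $\eps/4$ proves the theorem.

\emph{Passing to integers.} By Proposition~\ref{prop:chain}, an agent's best profit at weight at most $w$ is Lipschitz in $w$, with constant at most $L':=mL/G$. Let $b:=\lceil\log(mL'/\eps)\rceil$. Run steps 1 and 2 of the algorithm. The resulting summaries have $\Ot(1/\eps)$ points each and contain a good selection. Round both coordinates of these points down to multiples of $2^{-b}$, delete dominated points, and add the origin.

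The new instance consists of finite chains, and its optimum is at least $P^*-2\eps$. Given a feasible selection for it, give each agent its best original point of at most the selected weight. This loses at most $mL'2^{-b}\le\eps$. It is therefore enough to find a good selection for the new instance.

We run the whole algorithm on the new instance. The price found by bisection is a dyadic number with $\Oh(b)$ bits. After scaling by a power of two, all values of $w,d,r$ are integers with $\Oh(b)$ bits.

\emph{From summaries to box queries.} Consider a merge at level $h$. Represent option $i$ of the first summary by the vector $(w,d,r,i,0)$, and option $i'$ of the second by $(w,d,r,0,i')$. Call the two sets of vectors $T$ and $T'$. To summarize the new table, we first need the least $r$ in each bucket, which determines the ranks. We then need the options named in rules (a) and (b).

Each task asks for a point of $T+T'$ that minimizes or maximizes one coordinate within an axis-parallel box. The restriction $|d|\le\Lambda_h$ is part of the box, whose endpoints we round inward to integers. The number of tasks and the sizes of $T$ and $T'$ are bounded by some $k=\Ot(2^{h/2}/\eps)+b$ with $k\ge b$. We solve the tasks in parallel by binary search, first on the optimized coordinate and then on the two indices. This takes $\Oh(b)$ rounds. Each round asks which of $k$ boxes meet $T+T'$.

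\emph{From box queries to 3SUM.} For integers $y,y'$ and a scale $j\ge0$, let $f_j:=\lfloor y/2^j\rfloor+\lfloor y'/2^j\rfloor$. Then $y+y'\in D(j,f_j)$, where
\[
D(j,f):=[\,f2^j,\ (f+2)2^j-2\,].
\]
Call $(j,f)$ a \emph{certificate} for an integer interval $I$ if $D(j,f)\subseteq I$ and $D(j,f)$ is within distance $2^{j+2}$ of an endpoint of $I$. There are $\Oh(b)$ relevant scales, with $\Oh(1)$ certificates each.

We have $y+y'\in I$ if and only if some $(j,f_j)$ is a certificate. One direction is clear. For the other, take the largest $j$ with $D(j,f_j)\subseteq I$, which exists because $D(0,f_0)=\{y+y'\}$. The interval $D(j+1,f_{j+1})$ contains $y+y'$, is shorter than $2^{j+2}$, and is not contained in $I$. So $y+y'$ is within $2^{j+2}$ of an endpoint of $I$.

Fix one of the $\Oh(b^5)$ choices of scales for the five coordinates. Truncate the vectors of $T$ and $T'$ accordingly, and list the $\Oh(1)$ vectors of certificates of each box as targets. Encoding vectors in a large enough base gives an all-numbers 3SUM instance with $\Oh(k)$ integers of $\Oh(b)$ bits.

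Reduce these integers modulo a random prime $\pi\le k^{C'}$, and include both $z$ and $z+\pi$ for each reduced target $z$. There are $\Oh(k^3)$ nonzero differences between a sum and a target, each with $\Oh(b)$ prime factors. For a large constant $C'$, the probability of any false match is below $1/100$. We repeat $\Oh(b)$ times with fresh randomness and take majorities. The whole run asks polynomially many questions in $m$, $1/\eps$ and $b$, and $b\ge\log(m/\eps)$. So all answers are correct with probability at least $1-(\eps/m)^2$. The failure probability of the run is at most $2(\eps/m)^2$, which suffices once $\eps$ is replaced by $\eps/4$. We recompute each kept option from its two indices, discarding invalid ones, so the output is always feasible.

Level $h$ now takes time $(m/2^h)\cdot\Ot((2^{h/2}/\eps)^\sigma)\,b^{\Oh(1)}$. Since $\sigma\le2$, this is at most $\Ot(m/\eps^\sigma)\,b^{\Oh(1)}$. \qed

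\subsection{Proof of Theorem~\ref{thm:hard}}
Consider a multiple-choice knapsack instance with integer data and $m$ classes, in which one item must be chosen from each class. In each class, delete dominated and duplicate items. Subtract the lightest item from all items of its class, and subtract its weight from the capacity. Let $W$ be the remaining capacity. Delete items heavier than $W$, and add an item of weight $W$ and profit $0$ to each class that has no item of that weight. Let $P$ be the largest profit and $V^*$ the optimal value. We may assume $W,P\ge1$, since the instance is otherwise trivial. Put $\mu:=1/(100\,mWP)$.

\emph{The construction.} Let $B=1$. Take a class with weights $W=w_1>\dots>w_k=0$ and profits $p_1,\dots,p_k$, where $p_k=0$. We create an agent with $\alpha=\kappa_S=1/2$, $\kappa_I=0$ and efforts $0,\dots,k$. Let $R_0=1$, $c_0=0$ and $\gamma_1=1/2$. For $i=1,\dots,k$, define
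\[
R_i:=\frac{2+\mu p_i}{1-\gamma_i},\qquad
c_i:=c_{i-1}+\gamma_i(R_i-R_{i-1}),\qquad
\beta_i(\gamma):=1-2R_i+\frac{2c_i+1}{\gamma}.
\]
For $i<k$, let $\gamma_{i+1}$ solve $\beta_i(\gamma_{i+1})=w_{i+1}/W$, and let $\gamma_{k+1}:=1$. The definition of $c_i$ gives $\beta_1(\gamma_1)=1$ and $\beta_i(\gamma_i)=\beta_{i-1}(\gamma_i)$. Hence $\beta_i(\gamma_i)=w_i/W$.

We show by induction that $1/2\le\gamma_i\le1/2+(1-w_i/W)/10$ for $i\le k$. If this holds for $i$, then $4\le R_i\le6$. As long as $\gamma_i\le\gamma\le3/5$ and $\beta_i(\gamma)\in[0,1]$, we have
\[
-\beta_i'(\gamma)=\frac{2R_i-1+\beta_i(\gamma)}{\gamma}\in[10,24].
\]
For $i<k$ it follows that
\[
\frac1{24W}\le\gamma_{i+1}-\gamma_i\le\frac{w_i-w_{i+1}}{10W},
\]
which completes the induction. The lower bound also gives
\[
\frac{R_{i+1}}{R_i}\ge\frac{1+1/(12W)}{1+\mu P/2}>1 .
\]
Rewards and costs are therefore increasing. Effort $i\ge1$ attains $u$ exactly on $[\gamma_i,\gamma_{i+1}]$, and $u(\gamma)=\gamma$ on $[0,1/2]$.

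Since $(1-\alpha)(1-\beta)\gamma\le1/2$, the conditions \eqref{eq:IC} for effort $i\ge1$ say exactly that $\gamma\in[\gamma_i,\gamma_{i+1}]$ and $\beta\ge\beta_i(\gamma)$. The contract $(\gamma_i,w_i/W)$ thus gives utility $2+\mu p_i$. In particular $\beta_{\min}=0$, and Assumption~\ref{as} holds. By convexity, $\beta_i(\gamma)\ge w_i/W-24(\gamma-\gamma_i)$ for $\gamma\ge\gamma_i$. So any contract that implements $i\ge1$ has utility
\begin{equation}\label{eq:ramp}
2+\mu p_i-R_i(\gamma-\gamma_i)\ \le\ 2+\mu p_i-\tfrac16\max\{0,\ w_i/W-\beta\}.
\end{equation}
Effort $0$ can be implemented only at $\gamma=1/2$, with utility $1/2$. It follows that $U(0)=2$ for each agent and that $G=\mu P$.

Consider contracts that respect the budget. If one of them implements effort $0$, the total utility is at most $2m+1/100-3/2$. If the implemented efforts name items of total weight at least $W+1$, then by \eqref{eq:ramp} the total utility is at most $2m+1/(100W)-1/(6W)$. Both values are below $2m-\mu$. In the remaining case the items fit, and the utility is at most $2m$ plus $\mu$ times their profit. Hence
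\[
\OPT=2m+\mu V^*.
\]
Moreover, contracts with error at most $\eps G$ for $\eps=1/(2P)$ name an optimal knapsack solution.

\emph{Part 1.} Apply the construction to 0--1 knapsack, which is NP-hard. Each class has at most three items, so each agent has at most four efforts. Its data arise from a constant number of rational operations and thus have polynomial length. The number $\log(1/\eps)=\log(2P)$ is polynomial as well.

\emph{Part 2.} Suppose we wish to decide whether $V^*\ge K$, for an integer $K\ge1$ and $m\ge2$. Raise $B$ to $2$ and add two agents. Each has a single effort, with
\[
R=4,\quad c=0,\quad\kappa_S=3,\quad\alpha=1/2,\quad\kappa_I=2m+\mu(K-1/2)\ge4 .
\]
For these agents, \eqref{eq:IC} requires $\beta\ge3/(2\gamma)-1\ge1/2+\tfrac32(1-\gamma)$. Each therefore uses at least $1/2$ of the budget and gives utility $4(1-\gamma)-\kappa_I\beta\le-\kappa_I/2$. The contract $(1,1/2)$ attains both bounds. The new optimum is $\mu(V^*-K+1/2)$, which is positive exactly when $V^*\ge K$.

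\emph{Part 3.} We use the usual encoding of convolution by knapsack \citep[cf.][]{CMWW}. After shifting the arrays, assume that their entries lie in $[0,M]$ with $M\ge1$. Create three classes, with (weight, profit) pairs
\[
(Mi+a_i,\ i),\qquad(Mj+a'_j,\ j),\qquad(M(k-l)+M-a''_l,\ k-l),
\]
where $0\le i,j,l\le k$. Let the capacity be $M(k+1)-1$. No choice with profit above $k$ fits. A choice with profit $k$ has $l=i+j$, and it fits exactly when $a_i+a'_j<a''_l$. The construction takes $\Oh(k\log k)$ operations and gives three agents with $n=\Oh(k)$ and $1/\eps=2P=\Oh(k)$. Finally, $L/G=k^{\Oh(1)}$, so the conclusion also holds for algorithms with an extra factor $\log^{\Oh(1)}(2L/G)$. \qed

\end{document}
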